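\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,hyperref}
\usepackage[footskip=0.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Der}{Der}
\newcommand{\id}{\mathrm{id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Hb}{\overline{H}}

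\begin{document}

\title{Involutory Hopf algebras with a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an affine prime involutory Hopf algebra in characteristic zero satisfies a polynomial identity if and only if it is a finite module over a twist of a commutative Hopf algebra, the twist being supported on a finite group. This settles, for prime involutory Hopf algebras, Brown's question of whether affine PI Hopf algebras are commutative-by-finite: the answer in PI degree $d$ is yes precisely when $d$ is squarefree.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic zero. A Hopf algebra is called {\it commutative-by-finite} ({\sf CF}) if it is a finite module over a commutative normal Hopf subalgebra. We call it {\it virtually twisted commutative} ({\sf VTC}) if it is a finite module over a Hopf subalgebra of the form $\OO(G)^J$, where $G$ is an affine algebraic group and $J$ is a Drinfeld twist for a finite subgroup of $G$. Either property implies a polynomial identity (PI). Conversely, PI group algebras and PI enveloping algebras are {\sf CF} (\cite{IP,La}), and Brown \cite{Br} asked whether all affine PI Hopf algebras are. Gelaki and Letzter \cite{GL} found a counterexample, coming from a Lie superalgebra. It has infinite global dimension and its antipode has order four. So it leaves the question open for {\it involutory} Hopf algebras ($S^2=\id$), the class to which the two classical theorems belong. Homological properties of PI Hopf algebras are studied in \cite{BG} and, in the involutory case, in \cite{WZ}; the Hopf algebras that are assumed to be {\sf CF} are studied in \cite{BC}.

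The purpose of this paper is to answer Brown's question for prime involutory Hopf algebras. We prove that such a Hopf algebra, if affine and PI, is always {\sf VTC}, and we find the PI degrees in which it must be {\sf CF}. One step of the method parallels the work of Etingof and Walton \cite{EW} on Hopf actions on deformation quantizations. They show that the image of a Galois map is defined over $k$ by producing many derivations compatible with it, and by using that these derivations rescale certain determinants. We prove a similar statement for the coaction of a Hopf algebra on itself, evaluated at a generic simple module. No Poisson bracket is available here, and the derivations are obtained by averaging instead. Table~1 places our results next to the earlier ones.

\medskip

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Property & affine PI Hopf algebra $H$ & $S^2=\id$? & Reference\\
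\hline\hline
{\sf CF} & group algebra & automatic & \cite{IP}\\
{\sf CF} & enveloping algebra & automatic & \cite{La}\\
{\sf CF} & prime, regular, of GK dimension one & not assumed & \cite{WLD,BC}\\
not {\sf CF} & a prime example of infinite global dimension & fails & \cite{GL}\\
\hline\hline
{\sf VTC} & prime & assumed & {\bf Theorem~\ref{main}}\\
{\sf CF} & prime, of squarefree PI degree & assumed & {\bf Corollary~\ref{brown}}\\
not {\sf CF} & prime examples in all other PI degrees & holds & {\bf Example~\ref{ex}}\\
\hline
\end{tabular}

\medskip
\textsc{Table 1}. How close a PI Hopf algebra is to being commutative ({\bf new results} in bold)
\end{center}

\section{Preliminaries}

This section collects facts about tensor products of modules, about finiteness over the center, and about twists. From now on, $H$ is an involutory Hopf algebra with center $Z$. We write $\Delta(h)=h_1\otimes h_2$, so that $h_2S(h_1)=S(h_2)h_1=\varepsilon(h)$. Standard results on PI rings are used freely; see \cite[Chapter~13]{MR}.

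\subsection{Partial traces and the Galois map}
Let $\Rep H$ be the category of finite dimensional left $H$-modules. For $M\in\Rep H$, let $\pi_M:H\to\End(M)$ be the representation and $\chi_M$ its character.

\begin{definition}[$\rho_M$, $\beta_M$]
Let $\rho_M:=(\pi_M\otimes\id)\Delta: H\to \End(M)\otimes H$. The {\it Galois map at $M$} is
$$
\beta_M:\End(M)\otimes H\to\End(M)\otimes H,\qquad a\otimes h\mapsto (a\otimes 1)\rho_M(h).
$$
\end{definition}

The algebra $\End(M)$ is an $H$-module algebra under $h\cdot a=\pi_M(h_1)\,a\,\pi_M(Sh_2)$. The Galois map is bijective, and direct computation gives
\begin{equation}\label{galois}
\beta_M^{-1}(a\otimes h)=a\,\pi_M(Sh_1)\otimes h_2,
\qquad
\rho_M(h)(a\otimes 1)=\beta_M(h_1\cdot a\otimes h_2).
\end{equation}

\begin{lemma}\label{ptr}
If $y\in\End(M)\otimes H$ commutes with $\rho_M(H)$, then $y':=(\tr\otimes\id)(y)$ lies in $Z$. For $X\in\Rep H$, the trace of $y$ on $M\otimes X$ is $\chi_X(y')$.
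\end{lemma}

\begin{proof}
We have $1\otimes h=(\pi_M(Sh_1)\otimes 1)\rho_M(h_2)=\rho_M(h_2)(\pi_M(Sh_1)\otimes 1)$, where the second equality uses $S^2=\id$. By the cyclic property of $\tr$,
$$
hy'=(\tr\otimes\id)\big((\pi_M(Sh_1)\otimes 1)\,y\,\rho_M(h_2)\big)
=(\tr\otimes\id)\big(y\,\rho_M(h_2)(\pi_M(Sh_1)\otimes 1)\big)=y'h .
$$
The second claim is clear.
\end{proof}

For a maximal ideal $\m$ of $Z$, let $\Rep_\m H$ consist of the modules in $\Rep H$ killed by a power of $\m$. Each finite dimensional module is the direct sum of its components in these subcategories.

\begin{definition}[$\m_0$, $\PP$, $A_M$]
Put $\m_0:=Z\cap\ker\varepsilon$ and $\PP:=\Rep_{\m_0}H$. Let $A_M$ be the $\PP$-component of the $H$-module $\End(M)$.
\end{definition}

\begin{lemma}\label{block}
If $X\in\Rep_\m H$ and $M\in\PP$, then $X\otimes M$ and $M\otimes X$ lie in $\Rep_\m H$. Moreover, $\PP$ is closed under duals.
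\end{lemma}

\begin{proof}
Let $z\in\m$ and apply Lemma~\ref{ptr} to $y=\rho_X(z)$. Then $\varepsilon(y')=\chi_X(z)=0$, so $y'\in\m_0$, and the trace of $z$ on $X\otimes M$ is $\chi_M(y')=0$. The same holds for all powers of $z$, so $\m$ acts nilpotently on $X\otimes M$. For $M\otimes X$, replace $H$ by $H^{\rm cop}$. The last claim holds since $S(\m_0)=\m_0$.
\end{proof}

\subsection{Finiteness over the center}
We need a theorem of Stafford and Zhang \cite{SZ}. Let $R$ be a Noetherian PI ring of finite global dimension, all of whose simple modules have the same projective dimension. Then $R$ is a finite product of prime rings and is integral over its center; if $R$ is prime, it equals its trace ring. The homological part of the next proof is standard; compare \cite{BG,WZ}.

\begin{proposition}\label{finite}
Suppose that $H$ is affine, semiprime and PI. Then $H$ has finite global dimension, is a finite product of prime algebras, and is a finite module over $Z$, which is affine. If $H$ is prime, then the reduced trace $\Trd$ maps $H$ into $Z$.
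\end{proposition}

\begin{proof}
All simple $H$-modules are finite dimensional. The algebra $H$ has finitely many minimal primes, and each of its nonzero ideals meets $Z$. Inverting a nonzero central element which lies in all minimal primes but one, we get a prime algebra. By the Artin--Procesi theorem and the Artin--Tate lemma, there is thus $0\neq c\in Z$ such that $H[c^{-1}]$ is Azumaya over a regular affine domain. Fix a simple module $V$ with $cV\ne 0$.

We first show that $H$ is Noetherian. Consider the elements $c_{M,j}:=(\tr\otimes\id)\rho_M(c^j)$, for $M\in\Rep H$ and $j\ge1$; they are central by Lemma~\ref{ptr}. If $X$ is simple and $M=V\otimes X^*$, then $V$ is a quotient of $M\otimes X$. So $c$ is not nilpotent on $M\otimes X$, and some $c_{M,j}$ is nonzero on $X$. Hence the $c_{M,j}$ generate the unit ideal of $H$, and finitely many of them already do. Let $M_0$ be the direct sum of the corresponding modules $M$. Then, for every simple $X$, the element $c$ is not nilpotent on $M_0\otimes X$. Therefore the exact functor $N\mapsto (M_0\otimes N)[c^{-1}]$, defined on all $H$-modules, kills no nonzero module. It sends $H$ to a free module of finite rank over the Noetherian ring $H[c^{-1}]$. So $H$ is left Noetherian. The antipode exchanges left and right, here and below.

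The module $V$ has finite flat dimension over $H[c^{-1}]$, hence over $H$, so $\operatorname{pd}V<\infty$. The tensor product of a projective module with any module is projective. Thus $\operatorname{pd}N\le\operatorname{pd}k$ for all $N$. If $X$ is simple, then $k$ is a direct summand of $X\otimes X^*$ because $S^2=\id$, so $\operatorname{pd}k\le\operatorname{pd}X$. Hence all simple modules have projective dimension $\operatorname{pd}V=\operatorname{gldim}H$, and \cite{SZ} applies. An affine PI algebra which is integral over its center is finite over it, and then the center is affine.
\end{proof}

\subsection{Twists supported on finite groups}
Let $L$ be a finite subgroup of an affine algebraic group $G$, and let $J\in kL\otimes kL$ be a Drinfeld twist, viewed as a bilinear form on $\OO(G)$. The Hopf algebra $\OO(G)^J$ is the coalgebra $\OO(G)$ with the product
$$
f*g=J^{-1}(f_1,g_1)\,f_2g_2\,J(f_3,g_3).
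$$
If $f$ is invariant under left and right translations by $L$, then $f*g=g*f=fg$. So $\OO(G)^J$ is finite over its central subalgebra $\OO(G)^{L\times L}$. In particular, {\sf VTC} Hopf algebras are PI.

A {\it cotriangular form} on a Hopf algebra $K$ is a bilinear form $r$ such that the maps $x\otimes y\mapsto r(y_{-1},x_{-1})\,y_0\otimes x_0$ form a symmetric braiding on left $K$-comodules. When $K$ is involutory, we call $r$ {\it even} if the Drinfeld morphism $Y\to Y^{**}=Y$ is the identity for all finite dimensional comodules $Y$.

\begin{lemma}\label{cotri}
Let $K$ be an affine involutory Hopf algebra with an even cotriangular form $r$ of finite rank $m$. Then $m$ is a perfect square, and $K\cong\OO(G)^J$ for a twist $J$ of a subgroup $L\subset G$ of order $m$.
\end{lemma}

\begin{proof}
Since $r(x,y)=r(Sy,x)$, the left and right radicals of $r$ coincide. They form a Hopf ideal $N$. The dual of $K/N$ is a triangular Hopf algebra of dimension $m$, with Drinfeld element $1$ and nondegenerate $R$-matrix. It is involutory, hence semisimple \cite{LR}. By \cite{EG}, such a triangular Hopf algebra has the form $((kL)^J,J_{21}^{-1}J)$, where $|L|=m$ is a perfect square. So $K/N=\OO(L)^J$. Pull the Hopf $2$-cocycle $J^{-1}$ back from $K/N$ to $K$, and twist $K$ by it. The twisted cotriangular form is pulled back from $\OO(L)$, where it is $\varepsilon\otimes\varepsilon$. Hence the twisted Hopf algebra is commutative. It is generated by any finite dimensional subcoalgebra that generates $K$, so it is $\OO(G)$ for an affine algebraic group $G\supset L$. Now twist back.
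\end{proof}

\section{The main results}

Here we prove the statements of Table~1. They rest on Theorem~\ref{key}, which is established in Section~\ref{pfkey}. It says that a certain centralizer becomes defined over $k$ after pulling back by the Galois map.

\begin{theorem}\label{key}
Let $H$ be an affine prime involutory PI Hopf algebra. There is $0\ne c\in Z$ such that $H[c^{-1}]$ is Azumaya and the following holds. For every simple module $V$ with $cV\ne0$, the centralizer of $\rho_V(Z)$ in $\End(V)\otimes H$ equals $\beta_V(A_V\otimes H)$.
\end{theorem}

We call such modules $V$ {\it generic}. Their dimension is the PI degree $d$ of $H$, and their annihilators intersect in zero. Both $A_V\otimes 1$ and $1\otimes Z$ lie in the above centralizer. So \eqref{galois} gives
\begin{equation}\label{two}
z_1\cdot a\otimes z_2=a\otimes z
\qquad\text{and}\qquad
\pi_V(Sz_1)\otimes z_2\in A_V\otimes H
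\qquad (z\in Z,\ a\in A_V).
\end{equation}

The first consequence is a finite dimensional quotient of $H$. Say that $M\in\Rep H$ is {\it $Z$-trivial} if $\rho_M(z)=1\otimes z$ for all $z\in Z$. Let $I$ be the intersection of the annihilators of all $Z$-trivial modules, and put $\Hb:=H/I$. Then $\Delta(z)-1\otimes z\in I\otimes H$, so the $Z$-trivial modules are exactly the finite dimensional $\Hb$-modules.

\begin{proposition}\label{quot}
Let $H$ be as in Theorem~\ref{key}, of PI degree $d$. Then:
\begin{enumerate}
\item $\Hb$ is a finite dimensional semisimple quotient Hopf algebra of $H$;
\item for generic $V$, the module $A_V$ is the regular representation of $\Hb$;
\item $\dim\Hb$ divides $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Applying $\id\otimes\varepsilon$ to the definition shows that $\m_0\subset I$. So $\dim\Hb<\infty$ by Proposition~\ref{finite}. The module $k$ is $Z$-trivial. Since $\rho_{M\otimes N}=(\id\otimes\rho_N)\rho_M$, so is a tensor product of $Z$-trivial modules. Thus $I$ is a biideal of finite codimension, hence a Hopf ideal \cite{Ni}. As $\Hb$ is involutory, it is semisimple \cite{LR}.

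(2) By \eqref{two}, $A_V$ is an $\Hb$-module. If $M$ is an $\Hb$-module, then $Z$ acts on $M\otimes V$ by the same scalars as on $V$. Since $H[c^{-1}]$ is Azumaya, we get
\begin{equation}\label{absorb}
M\otimes V\cong V^{\oplus\dim M}.
\end{equation}
So $\Hom_H(M,A_V)=\Hom_H(M,\End(V))=\Hom_H(M\otimes V,V)$ has dimension $\dim M$, as required.

(3) First, every simple $T\in\PP$ is an $\Hb$-module. Indeed, by Lemma~\ref{block} all composition factors of $T\otimes V$ are isomorphic to $V$. So $\Hom_H(T\otimes V,V)\ne0$, and $T$ embeds in $A_V$.

The algebra $H$ with the trace $\Trd:H\to Z$ satisfies the Cayley--Hamilton identity of degree $d$. By Procesi's theorem \cite{Pr}, $\varepsilon\circ\Trd$ is therefore the character of a $d$-dimensional module $X$. This character vanishes on $\m_0$, so $X\in\PP$. Let $M$ be the regular $\Hb$-module. By \eqref{absorb}, the elements $\chi_M(h_1)\Trd(h_2)$ and $(\dim \Hb)\Trd(h)$ of $Z$ agree on all generic modules, so they are equal. Applying $\varepsilon$, we get $\chi_{M\otimes X}=(\dim\Hb)\chi_X$. For each composition factor $T$ of $X$, the $\Hb$-module $M\otimes T$ is free of rank $\dim T$. So comparing the multiplicities of $k$ gives $d=(\dim\Hb)\,[X:k]$.
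\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For an affine prime involutory Hopf algebra $H$, the following are equivalent:
\begin{enumerate}
\item $H$ is PI;
\item $H$ is a finite module over its center;
\item $H$ is virtually twisted commutative.
\end{enumerate}
If these hold, then the Hopf subalgebra $K\subset H$ generated by the center is isomorphic to $\OO(G)^J$, where $J$ is a twist for a finite subgroup of $G$ whose order is a perfect square dividing the PI degree of $H$.
\end{theorem}

\begin{proof}
Each of (2) and (3) implies (1), and (1) implies (2) by Proposition~\ref{finite}. Assume (1). Then $H$ is finite over $K$, and $K$ is finite over $Z$, hence affine. By Lemma~\ref{cotri}, it suffices to construct an even cotriangular form on $K$ whose rank divides $d$.

We use the category of left-left Yetter--Drinfeld modules over $H$. Its braiding is $\gamma(x\otimes y)=x_{-1}\cdot y\otimes x_0$. It contains $H$, with the coaction $\Delta$ and the adjoint action $h\cdot x=h_1xS(h_2)$. For $z\in Z$, let
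$$
U_z:=\{f(z_1)z_2 : f\in H^*\}
$$
be the subcomodule generated by $z$. It is finite dimensional. Since $\Delta(z)$ commutes with $\Delta(H)$, we have $z_1\otimes h\cdot z_2=S(h_1)z_1h_2\otimes z_2$. So $U_z$ is a Yetter--Drinfeld submodule. Let $\SSS$ be the category of Yetter--Drinfeld modules obtained from the $U_z$ by taking finite direct sums, tensor products, duals and subquotients.

We claim that $I$ kills every object of $\SSS$. The second formula in \eqref{two}, applied to $S(z)$, shows that $\pi_V(U_z)\subset A_V$ for generic $V$. Hence $\pi_V(I\cdot U_z)\subset I\cdot A_V=0$ for all generic $V$, and so $I\cdot U_z=0$. As $I$ is a Hopf ideal, the claim follows.

Next, $\SSS$ is symmetric. Let $Y\in\SSS$ and $y\in Y$. Since $Y$ is $Z$-trivial and $z$ is central,
$$
\gamma(z\otimes y)=z_1\cdot y\otimes z_2=y\otimes z,
\qquad
\gamma(y\otimes z)=y_{-1}\cdot z\otimes y_0=z\otimes y .
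$$
So the morphism $U_z\to U_z\otimes Y\otimes Y^*$ corresponding to $\gamma^2-\id\in\End(U_z\otimes Y)$ kills $z$. Its kernel is a subcomodule, so the morphism is zero. The objects having trivial double braiding with $Y$ are closed under the operations defining $\SSS$. Thus $\gamma^2=\id$ on $\SSS$.

The Drinfeld morphism of $Y\in\SSS$ is $y\mapsto S(y_{-1})\cdot y_0$. For $y\in U_z$ its value is $S(y_2)y_3S^2(y_1)=y$. In a symmetric category the Drinfeld morphism is natural and monoidal, so it is the identity on all of $\SSS$.

Finally, we transfer the braiding to $K$. The elements of $K$ are exactly the matrix coefficients $m_{f,y}:=y_{-1}f(y_0)$, where $Y\in\SSS$, $y\in Y$ and $f\in Y^*$. For $X,Y\in\SSS$, the equality $\gamma_{X,Y}=\gamma_{Y,X}^{-1}$ reads $x_{-1}\cdot y\otimes x_0=y_0\otimes S(y_{-1})\cdot x$. Applying $f\otimes g$, with $g\in X^*$, we obtain
$$
f(m_{g,x}\cdot y)=g(S(m_{f,y})\cdot x).
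$$
The left side depends on $(g,x)$ only through $m_{g,x}$, and the right side depends on $(f,y)$ only through $m_{f,y}$, linearly in both cases. So the common value defines a bilinear form $r(m_{f,y},m_{g,x})$ on $K$, and $\gamma(x\otimes y)=r(y_{-1},x_{-1})\,y_0\otimes x_0$. Every finite dimensional $K$-comodule is a subquotient, as a comodule, of an object of $\SSS$. Hence $r$ is an even cotriangular form.

The radical of $r$ consists of the elements of $K$ which act by zero on $\SSS$, so it contains $K\cap I$. The quotient of $K$ by this radical is thus a quotient of a Hopf subalgebra of $\Hb$. By the Nichols--Zoeller theorem \cite{NZ}, the rank of $r$ divides $\dim\Hb$, which divides $d$ by Proposition~\ref{quot}.
\end{proof}

\begin{corollary}\label{brown}
Let $d\ge 1$. Every affine prime involutory Hopf algebra of PI degree $d$ is commutative-by-finite if and only if $d$ is squarefree.
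\end{corollary}

\begin{proof}
For $d$ not squarefree, see Example~\ref{ex}. Let $d$ be squarefree. By Theorem~\ref{main}, $K\cong\OO(G)$, and we only have to show that $K$ is a normal Hopf subalgebra.

Let $F$ be the fraction field of $Z$. The algebra $FK$ is commutative, reduced and finite dimensional over $F$. So, after replacing $c$ by a multiple, we may assume that $K[c^{-1}]$ is \'etale over $Z[c^{-1}]$. For generic $V$, the algebra $\pi_V(K)$ is then commutative and semisimple. Its centralizer in $\End(V)$ has dimension at least $d$, with equality only if this centralizer is $\pi_V(K)$ itself. On the other hand, if $a$ centralizes $\pi_V(K)$, then $a\otimes1$ centralizes $\rho_V(Z)$, so $a\in A_V$ by Theorem~\ref{key}. Since $\dim A_V\le d$ by Proposition~\ref{quot}, we conclude that $\pi_V(K)=A_V$ and that it has dimension $d$.

It follows that the \'etale subalgebra $FK$ of the central simple algebra $FH$ has dimension at least $d$, so it is its own centralizer. Let $h\in H$ and $x\in K$. For all generic $V$ we have $\pi_V(h\cdot x)\in A_V=\pi_V(K)$. So $h\cdot x$ commutes with $K$, and hence lies in $FK$. It is also integral over $Z$. As $G$ is smooth, $K$ is integrally closed in its total ring of fractions $FK$. Thus $h\cdot x\in K$. Applying $S$ gives stability under the right adjoint action as well.
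\end{proof}

If $H$ is only semiprime, the theorem applies to its ``identity component''.

\begin{corollary}\label{semiprime}
Let $H$ be an affine semiprime involutory PI Hopf algebra. Then $H$ has a prime quotient Hopf algebra $H_0$ which is {\sf VTC}, which is a direct factor of the algebra $H$, and whose algebra of coinvariants in $H$ is finite dimensional.
\end{corollary}

\begin{proof}
By Proposition~\ref{finite}, there is a central idempotent $e$ with $\varepsilon(e)=1$ and $He$ prime. By Krull's intersection theorem, $H(1-e)=\bigcap_j\m_0^jH$ is the common annihilator of $\PP$. It is a Hopf ideal by Lemma~\ref{block}, and Theorem~\ref{main} applies to $H_0:=H/H(1-e)$. Let $h$ be a left coinvariant, that is, $h_1e\otimes h_2=e\otimes h$. Then
$$
(h\otimes 1)\Delta(e)=(1\otimes S(h_2))\Delta(h_1e)=(1\otimes S(h))\Delta(e).
$$
So this element lies in $C\otimes C$, where $C$ is the finite dimensional subcoalgebra generated by $e$. It determines $h$, since $he_1S(e_2)=h$.
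\end{proof}

\begin{remark}
The Hopf $*$-algebra of a compact matrix quantum group of Kac type is affine, semiprime and involutory. So Corollary~\ref{semiprime} applies to it whenever the irreducible representations of its $C^*$-algebra have bounded dimension. This bears on the quantum analogues of Thoma's theorem discussed by Banica and Chirvasitu \cite{BaC}.
\end{remark}

\begin{example}\label{ex}
The twist in Theorem~\ref{main} cannot be omitted, even for domains. We use the well known twisting by a bicharacter (see \cite{AST}). Let $G=PGL_3$, and let $\Lambda=\mathbb Z\alpha_1\oplus\mathbb Z\alpha_2$ be the character lattice of a maximal torus, with the simple roots as a basis. Let $\zeta$ be a root of unity of order $\ell\ge2$. The bicharacter $J(\lambda,\mu)=\zeta^{\lambda_1\mu_2}$ of $\Lambda/\ell\Lambda$ is a twist for the $\ell$-torsion subgroup of the torus. Put $H=\OO(G)^J$.

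Left and right translations grade $\OO(G)$ by $\Lambda\times\Lambda$. For $f,g$ of degrees $(\lambda,\mu)$ and $(\lambda',\mu')$, we have $f*g=J(\lambda,\lambda')^{-1}J(\mu,\mu')fg$. Comparing leading terms shows that $H$ is a domain. The twist multiplies $S(f)$ by $J(\lambda,\lambda)^{-1}J(\mu,\mu)$, and $S(f)$ has degree $(-\mu,-\lambda)$. So $H$ is involutory. The degrees $(\alpha_i,0)$ and $(0,\alpha_i)$ occur among the matrix coefficients of the adjoint representation, and the commutation factor is nondegenerate on $(\Lambda/\ell\Lambda)^2$. Hence the center of $H$ is the sum of the components with degree in $\ell\Lambda\times\ell\Lambda$, and the PI degree is $\ell^2$. The Hopf subalgebras of $H$ are the same subspaces as those of $\OO(G)$. Since $G$ is simple, they are $k$ and $H$. Thus $H$ is a PI Hopf domain of finite global dimension whose only commutative Hopf subalgebra is $k$.

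Now let $d=\ell^2m$. The group algebra of the wreath product $\mathbb Z\wr(\mathbb Z/m)$ is prime of PI degree $m$. Its tensor product with $H$ is prime, involutory and of PI degree $d$. It is not {\sf CF}, because it has $H$ as a quotient Hopf algebra.
\end{example}

\section{Proof of Theorem \ref{key}}\label{pfkey}

By Proposition~\ref{finite}, $Z$ is an affine domain and $H$ is a finite torsion-free $Z$-module. Let $F$ be the fraction field of $Z$, so that $FH$ is central simple of degree $d$. Every derivation of $F$ extends to $FH$. As $H$ is affine, a nonzero $Z$-multiple of the extension preserves $H$. We may therefore choose derivations $\delta_1,\dots,\delta_n$ of $H$ and $0\neq c\in Z$ such that $Z[c^{-1}]$ is regular, $H[c^{-1}]$ is Azumaya, and the $\delta_i$ generate $\Der_k(Z[c^{-1}])$.

Fix a simple module $V$ with $cV\ne0$, and drop it from the subscripts.

\medskip

\noindent{\it Notation} ($D$, $B$, $B'$). Put $D:=\End(V)\otimes H$, and write $a$ for $a\otimes 1$. Let $\End(V)=A\oplus A'$, where $A'$ is the sum of the components outside $\PP$. Set
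$$
B:=\beta(A\otimes H)=A\rho(H),\qquad B':=\beta(A'\otimes H)=A'\rho(H).
$$

By Lemma~\ref{block}, $A$ is a unital subalgebra of $\End(V)$, and $A'$ is an $A$-bimodule. By \eqref{galois}, $B$ is a subalgebra of $D$, the space $B'$ is a $B$-bimodule, and $D=B\oplus B'$. Both summands are free of finite rank as right $\rho(H)$-modules. In particular, right multiplication by $\rho(z)$ is injective on $D$ for $0\neq z\in Z$.

\begin{lemma}\label{semi}
The centralizer of $\rho(Z)$ in $D$ is contained in $B$; in particular, $1\otimes Z\subset B$. Moreover, $B$ is semiprime.
\end{lemma}

\begin{proof}
View $B'$ as a finite module over $Z\otimes Z$, via $(z\otimes z')x=\rho(z)x\rho(z')$. As a left $H$-module, $B'/B'\rho(\m_0)\cong A'\otimes(H/\m_0H)$. By Lemma~\ref{block}, this module has no $\PP$-component. Hence $B'=\rho(\m_0)B'+B'\rho(\m_0)$. By Nakayama's lemma, $B'$ is killed by some $u=\sum_i z_i\otimes z_i'$ with $(\varepsilon\otimes\varepsilon)(u)=1$. Put $g:=\sum_i z_iz_i'$. Then $\varepsilon(g)=1$, so $g\ne0$.

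If $x\in D$ commutes with $\rho(Z)$, then so does its component $x'\in B'$. Thus $x'\rho(g)=ux'=0$, and $x'=0$. This proves the first claim.

Let $\Tr:=\tr\otimes\Trd:D\to Z$. The form $\Tr(xy)$ is nondegenerate. For $x\in B'$ we have $\Tr(x\rho(g))=\Tr(ux)=0$. By the first claim, $B'$ is a finite torsion-free module over $1\otimes Z$. Right multiplication by $\rho(g)$ is an injective endomorphism of this module, so it becomes bijective after tensoring with $F$. Therefore $\Tr(B')=0$. If $x$ lies in a nilpotent ideal of $B$, then $\Tr(xB)=0$ and $\Tr(xB')=0$, so $x=0$.
\end{proof}

It remains to show that

\medskip

\noindent ($\dag$) \hspace{1.6in} $\rho(Z)$ is central in $B$.

\medskip

\noindent Note that $B$ is semiprime and finite over the affine central subalgebra $1\otimes Z$. So its simple modules have bounded dimension, and their annihilators intersect in zero.

We begin by constructing an averaging operator. The map $\tr:\End(V)\to k$ is $H$-linear since $S^2=\id$, so it vanishes on $A'$. Hence the form $\tr(ab)$ on $A$ is symmetric, $H$-invariant and nondegenerate. Let $\{a_i\}$ and $\{b_i\}$ be dual bases of $A$. The tensor $\sum_i a_i\otimes b_i$ is symmetric and $H$-invariant, and $\sum_i aa_i\otimes b_i=\sum_i a_i\otimes b_ia$ for $a\in A$. The invariant element $\sum_i a_ib_i$ of $\End(V)$ is a scalar by Schur's lemma, and its trace is $\dim A\ne0$. Rescale the $b_i$ so that $\sum_i a_ib_i=\sum_i b_ia_i=1$. In $B\otimes_{\rho(H)}B$, formula \eqref{galois} gives
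$$
\textstyle\sum_i\rho(h)a_i\otimes b_i=\sum_i (h_1\cdot a_i)\otimes(h_2\cdot b_i)\rho(h_3)=\sum_i a_i\otimes b_i\rho(h).
$$
So $\sum_i a_i\otimes b_i$ commutes with all of $B$.

Let $\EE\cong\Mat_{\dim A}(H)$ be the endomorphism algebra of $B$ as a right $\rho(H)$-module. Its center is $Z$, where $z\in Z$ acts as right multiplication by $\rho(z)$. For $x\in B$, let $\lambda_x\in\EE$ be left multiplication by $x$. Define
$$
E:\EE\to B,\qquad E(\varphi)=\textstyle\sum_i\varphi(a_i)b_i .
$$
By the previous paragraph,
\begin{equation}\label{bimod}
E(1)=1,\qquad E(\lambda_x\varphi\lambda_y)=xE(\varphi)y\qquad(x,y\in B).
\end{equation}
In particular, for $z\in Z$ the element $\sigma(z):=E(z)=\sum_i a_i\rho(z)b_i$ is central in $B$.

\begin{lemma}\label{sigma}
The map $\sigma$ is an algebra homomorphism, and $\sigma(z)-\rho(z)$ is nilpotent for all $z\in Z$. Through $\sigma$, the algebra $B$ is a finite torsion-free $Z$-module.
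\end{lemma}

\begin{proof}
Let $W$ be a simple $B$-module, viewed as an $H$-module through $\rho$, and let $Y\subset W$ be a simple $H$-submodule. Then $W$ is a quotient of $B\otimes_{\rho(H)}Y\cong A\otimes Y$. By Lemma~\ref{block}, the only eigenvalue of $\rho(z)$ on $W$ is $\omega(z)$, where $\omega:Z\to k$ is the central character of $Y$. The element $\sigma(z)$ acts on $W$ by a scalar. It has the same trace as $\rho(z)\sum_i b_ia_i=\rho(z)$, so this scalar is $\omega(z)$. The first two claims follow, since the modules $W$ have bounded dimension and separate the elements of $B$.

The commutative algebra generated by $\sigma(Z)$ and $\rho(Z)$ is generated over $\sigma(Z)$ by finitely many nilpotents. As $B$ is finite over $\rho(Z)$, it is finite over $\sigma(Z)$. Finally, suppose $\sigma(z)x=0$ with $z\ne0$. Then $x\rho(z)^N=x(\rho(z)-\sigma(z))^N=0$ for large $N$, so $x=0$.
\end{proof}

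To see that these nilpotents vanish, we need many derivations of $B$. The next lemma plays the role that the lifting of invariants plays in \cite{EW}.

\begin{lemma}\label{lift}
For every derivation $\delta$ of $H$, there is a derivation $\widetilde\delta$ of $B$ with $\widetilde\delta(\sigma(z))=\sigma(\delta z)$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Let $\delta$ act entrywise on $\EE\cong\Mat_{\dim A}(H)$, and put $\widetilde\delta(x):=E(\delta(\lambda_x))$. This is a derivation by \eqref{bimod}. Fix $z\in Z$ and let $\nu:=\lambda_{\sigma(z)}-z\in\EE$. We must show that $E(\delta\nu)=0$.

The operator $\nu$ is right multiplication by $\sigma(z)-\rho(z)$, so it is nilpotent. Take a finite extension $F'$ of $F$ and an identification of $\EE\otimes_ZF'$ with a matrix algebra in which $\nu$ is in Jordan form. The derivation $\delta$ extends to $F'$ and to this matrix algebra. There it is the sum of the entrywise derivation, which kills $\nu$, and an $F'$-linear derivation, which is inner. So the linear equation $[\mu,\nu]=\delta\nu$ has a solution $\mu$ over $F'$, and hence over $F$. Clearing denominators, we find $0\ne f\in Z$ and $\mu\in\EE$ with
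$$
f\,\delta\nu=[\mu,\nu]=[\mu,\lambda_{\sigma(z)}].
$$
Since $\lambda_{\sigma(f)}-f$ is nilpotent, $\lambda_{\sigma(f)}^N=\psi f$ for some $N$ and some polynomial $\psi$ in $\lambda_{\sigma(f)}$ and $f$. This $\psi$ commutes with $\lambda_{\sigma(z)}$. By \eqref{bimod},
$$
\sigma(f)^NE(\delta\nu)=E\big([\psi\mu,\lambda_{\sigma(z)}]\big)=[E(\psi\mu),\sigma(z)]=0 .
$$
Now $E(\delta\nu)=0$ by the last claim of Lemma~\ref{sigma}.
\end{proof}

We can now give a determinant argument similar to that of \cite[Section~4]{EW}.

\begin{lemma}\label{azu}
The algebra $B[\sigma(c)^{-1}]$ is Azumaya over its center.
\end{lemma}

\begin{proof}
Let $R$ be the local ring of $Z$ at a maximal ideal not containing $c$. Put $B_R:=B\otimes_{Z}R$, where $Z$ acts through $\sigma$. The ring $R$ is regular, and $\delta_1,\dots,\delta_n$ generate $\Der_k(R)$. So an ideal of $R$ stable under these derivations is $0$ or $R$.

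Let $e_1,\dots,e_s$ be a minimal set of generators of the $R$-module $B_R$. For $\delta\in\{\delta_1,\dots,\delta_n\}$, choose a matrix $\mathbf C=(c_{ij})$ over $R$ with $\widetilde\delta(e_i)=\sum_jc_{ij}e_j$. Applying $\widetilde\delta$ to a relation $\sum_if_ie_i=0$ gives the relation $\sum_j(\delta f_j+\sum_if_ic_{ij})e_j=0$. So the ideal generated by the coefficients of all relations is stable under each $\delta$. It is proper by minimality, hence zero. Thus the $e_i$ form a basis.

Let $t:B_R\to R$ be the trace of the regular representation. The matrix of multiplication by $\widetilde\delta(x)$ differs by a commutator from the derivative of the matrix of multiplication by $x$. So $t\circ\widetilde\delta=\delta\circ t$. Hence the matrix $\mathbf T:=(t(e_ie_j))$ satisfies $\delta\mathbf T=\mathbf C\mathbf T+\mathbf T\mathbf C^{\top}$, and therefore
$$
\delta(\det\mathbf T)=2\tr(\mathbf C)\det\mathbf T .
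$$
By Lemmas~\ref{semi} and~\ref{sigma}, $B_R\otimes_RF$ is semisimple, so $\det\mathbf T\ne0$. The ideal generated by $\det\mathbf T$ is nonzero and stable, so $\det\mathbf T$ is a unit. Hence the fiber of $B_R$ at the closed point is semisimple. This holds for every $R$, so $B[\sigma(c)^{-1}]$ is separable over $Z[c^{-1}]$. A separable algebra is Azumaya over its center \cite{AG}.
\end{proof}

We now prove ($\dag$). Let $Z(B)$ be the center of $B$; it is finite over $1\otimes Z$. The map $\id\otimes\varepsilon:D\to\End(V)$ makes $V$ a $B$-module. It is simple, because $(\id\otimes\varepsilon)\rho=\pi_V$. Let $\n\subset Z(B)$ be its annihilator. Then $\sigma(c)\notin\n$ by Lemma~\ref{sigma}.

We claim that $\n$ is the only maximal ideal of $Z(B)$ containing $1\otimes\m_0$. Let $y\in\n$. It commutes with $\rho(H)$, so $y'=(\tr\otimes\id)(y)$ lies in $Z$ by Lemma~\ref{ptr}. Moreover, $\varepsilon(y')$ is the trace of $y$ on $V$, which is zero. So $y$ has trace zero on $V\otimes(H/\m_0H)$. As this holds for all $y\in\n$, the ideal $\n$ acts nilpotently on this module, and hence on $D/(1\otimes\m_0)D$, which is a sum of $d$ copies of it. But $D$ is a faithful finite $Z(B)$-module, so every maximal ideal containing $1\otimes\m_0$ is in the support of $D/(1\otimes\m_0)D$. The claim follows.

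Consequently, every $y\in Z(B)\setminus\n$ becomes a unit after inverting $1\otimes(Z\setminus\m_0)$. Since $B\subset D$ is torsion-free over $1\otimes Z$, such a $y$ is not a zero divisor in $B$.

By Lemma~\ref{azu}, $B$ is Azumaya near $\n$, and its degree at $\n$ is $\dim V=d$. So there is a multiple $y\in Z(B)\setminus\n$ of $\sigma(c)$ such that $B[y^{-1}]$ is Azumaya of constant degree $d$. Let $W$ be a simple $B[y^{-1}]$-module. Then $\dim W=d$, and $\rho(c)$ is invertible on $W$ by Lemma~\ref{sigma}. All simple $H[c^{-1}]$-modules have dimension $d$, so $W$ is simple over $H$. Thus $\rho(Z)$ acts on $W$ by scalars. The algebra $B[y^{-1}]$ is affine, semiprime and PI, so the modules $W$ separate its elements. Therefore $\rho(Z)$ is central in $B[y^{-1}]$, and hence in its subalgebra $B$. This establishes ($\dag$) and completes the proof of Theorem~\ref{key}. \qed

\begin{remark}
Two cases are not covered by our arguments. For semiprime $H$, Corollary~\ref{semiprime} shows that $H_0$ is {\sf VTC}, but we do not know whether $H$ itself must be. We also do not know whether a prime affine PI Hopf algebra with $S^2\ne\id$ must be {\sf VTC}; the hypothesis $S^2=\id$ is already used in Lemma~\ref{ptr}.
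\end{remark}

\end{document}
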